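\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{innerthm}{Theorem}
\newenvironment{restated}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathcal K}
\newcommand{\Alg}{\mathcal A}
\newcommand{\Balg}{\mathcal B}
\newcommand{\Ealg}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\rank}{\operatorname{rank}}
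\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Tr}{\operatorname{Tr}}

\title[Spectral metric spaces on absorbing extensions]{Finitely Summable Spectral Metric Spaces on Absorbing Extensions of C*-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be a unital, semisplit, absorbing extension of $A$ by $\K\otimes B$, where $A$ or $B$ is nuclear. From arbitrary spectral triples on $A$ and $B$, of dimensions $s_A$ and $s_B$, we construct a spectral metric on $E$ of dimension at most $s_A+s_B+1$. The extension need not be of Toeplitz type, and it need not be related to the Dirac operators in any way. For quasidiagonal $A$ the bound is $s_B+1$. The constant $1$ is optimal, and finite summability can fail if any one of semisplitness, absorption and nuclearity is dropped. As an application we determine the least dimension of a spectral triple on the quantum spheres.
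\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background.}
A spectral triple gives a C$^*$-algebra two pieces of geometric information. The growth of the eigenvalues of the Dirac operator defines a dimension, and the commutators with this operator define a distance between states \cite{Con}. If the distance induces the weak-$*$-topology, the algebra is a compact quantum metric space in the sense of Rieffel \cite{Ri}, and we call the triple a \emph{spectral metric}. Finite dimension is a real restriction on the algebra: Connes \cite{Con} showed that it forces the existence of a tracial state. It is therefore natural to ask which constructions preserve the class of finite dimensional spectral metric spaces.

This paper treats extensions
\begin{equation}\label{ext}
0\longrightarrow \K\otimes B\longrightarrow E\stackrel{\sigma}{\longrightarrow}A\longrightarrow 0
\end{equation}
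with $A$, $B$ and $E$ unital. Chakraborty \cite{Cha} constructed quantum metrics on such extensions in the presence of a positive splitting, without producing Dirac operators. Christensen and Ivan \cite{CI1} constructed spectral metrics when $B=\C$ and the extension is defined by a projection $P$ which commutes with the Dirac operator $D_A$ of the quotient. Hawkins and Zacharias \cite{HZ} allowed general $B$. Their extensions are of \emph{Toeplitz type}, that is,
\begin{equation}\label{toep}
E=\K(PH_A)\otimes B+P\pi_A(A)P\otimes1,
\end{equation}
where $P$ commutes with a representation $\pi_A$ modulo compacts and $a\mapsto P\pi_A(a)P$ is injective modulo compacts. They assume that $P$ commutes with $D_A$ and that $PD_A$ has bounded commutators with the smooth subalgebra. They then obtain a triple on $E$ whose dimension is the sum of the two given dimensions. It is a spectral metric if both given triples are and $D_A$ is injective on $PH_A$. To our knowledge this is still the most general result for \eqref{ext}. It is also the framework of the recent work of Bhatt, Guin and Saurabh \cite{BGS} on quantum Gromov--Hausdorff convergence.

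These hypotheses require the Busby invariant to take values in the ordinary Calkin algebra, and they require a triple on $A$ which is already adapted to the extension. In \cite[Section 7]{HZ} it is asked whether one can go beyond Toeplitz type. We remove both requirements at the cost of one dimension, and we show that this cost cannot be avoided.

\subsection{Outline of the paper.}
The algebras $A$, $B$, $E$ and all Hilbert spaces are separable, and extensions are unital and essential. An extension is \emph{semisplit} if $\sigma$ has a unital completely positive section. It is \emph{absorbing} if adding a unital trivial extension does not change its unitary equivalence class (see Section \ref{sec:ext}).

\begin{definition}\label{adm}
The extension \eqref{ext} is \emph{admissible} if at least one of the following holds.
\begin{enumerate}
\item[(a)] It is semisplit and absorbing, and $A$ or $B$ is nuclear.
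\item[(b)] It is of Toeplitz type, for some unital representation of $A$.
\end{enumerate}
\end{definition}

Every semisplit extension by $\K$ satisfies (a), by Voiculescu's theorem \cite{V1}. So does every full extension of a nuclear algebra when $\K\otimes B$ has the corona factorisation property \cite{EK,KN}.

Let $(\Alg,H_A,D_A)$ and $(\Balg,H_B,D_B)$ be spectral triples on $A$ and $B$, with spectral dimensions $s_A$ and $s_B$. Throughout the paper $s$ denotes any one of the following numbers that applies:
\begin{equation}\label{s}
s=\begin{cases}
s_A+s_B+1&\text{in all cases,}\\
s_B+1&\text{if $A$ is quasidiagonal,}\\
s_A+s_B&\text{if $E$ is given by \eqref{toep} and $P$ commutes with $D_A$.}
\end{cases}
\end{equation}
Our first main result is the following.

\begin{restated}{\ref{main}}
Let \eqref{ext} be admissible, and let arbitrary spectral triples on $A$ and $B$ be given. Then $E$ carries a spectral metric of dimension at most $s$.

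If the triple on $A$ is a spectral metric, then $E$ also carries a spectral metric of dimension at most $\max\{s,s_A\}$ for which $\sigma^*:S(A)\to S(E)$ is an isometry. Its Dirac operator is the direct sum of $D_A$ and a positive operator.
\end{restated}

The third line of \eqref{s} recovers the existence statement and the dimension bound of \cite{HZ}, without the regularity of $P$, the injectivity of $D_A$, or the metric condition on either triple. The second line can lower that bound considerably. For $A=C(X)$ it gives $s_B+1$, whatever the dimension of $X$.

Write $\sd(E)$ for the infimum of the dimensions of all spectral triples on $E$, over all faithful representations and all dense subalgebras. We shall see that the infimum over spectral metrics is the same. For admissible extensions the theorem gives
\[
\sd(E)\le \sd(A)+\sd(B)+1,
\]
which has the same form as the estimate of Winter and Zacharias for nuclear dimension \cite{WZ}. One might hope to remove the term $1$, or to prove the inequality for all extensions. Our second main result rules out both.

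\begin{restated}{\ref{sharp}}
\textup{(1)} For every integer $n\ge0$ and every $B$ there is a semisplit absorbing extension \eqref{ext} with $A$ nuclear, $\sd(A)=n$ and $\sd(E)=\sd(A)+\sd(B)+1$.

\textup{(2)} For each of the three conditions in Definition \ref{adm}\textup{(a)} there is an extension satisfying the other two, such that $A$ and $B$ carry spectral metrics of finite dimension while $E$ has no finitely summable spectral triple.
\end{restated}

The idea of the construction is as follows. An admissible extension can be represented by tridiagonal matrices indexed by a half-line. The entries are constant along the diagonals, apart from the corner where the half-line ends, and they differ from those of a trivial extension by elements of $\K\otimes B$ (Section \ref{sec:ext}). These elements need not be smooth. In the $n$-th position we replace them by smooth approximations which converge very slowly as $n\to\infty$. This changes the matrix only by an element of the ideal, and the half-line contributes one dimension (Section \ref{sec:const}). In Section \ref{sec:metric} we enforce the metric condition without raising the dimension. Section \ref{sec:ex} contains the lower bounds and counterexamples.

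\section{Preliminaries on spectral triples and quantum metric spaces}

\subsection{Spectral triples.}
A \emph{spectral triple} $(\Alg,H,D)$ on a unital C$^*$-algebra $A$ consists of a faithful unital representation of $A$ on $H$, a self-adjoint operator $D$ with compact resolvent, and a dense unital $*$-subalgebra $\Alg\subseteq C^1(A)$. Here $C^1(A)$ is the $*$-algebra of those $a\in A$ which preserve $\dom D$ and satisfy
\[
L_D(a):=\|[D,a]\|<\infty .
\]
We call such elements \emph{Lipschitz}. For matrices over $A$ we use the same terms, with $D\otimes1$ in place of $D$. We allow $H$ to be finite dimensional, and we usually omit representations from the notation.

Let $\cN_D(\lambda)$ be the number of eigenvalues of $D$ in $[-\lambda,\lambda]$, counted with multiplicity. The \emph{spectral dimension} is
\[
s_0(D)=\inf\{p>0:\Tr(1+D^2)^{-p/2}<\infty\}=\limsup_{\lambda\to\infty}\frac{\log\cN_D(\lambda)}{\log\lambda},
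\]
and the triple is \emph{finitely summable} if $s_0(D)<\infty$. A residually finite dimensional (RFD) algebra has a triple of dimension $0$: take a faithful direct sum of finite dimensional representations, and let $D$ act on the summands by rapidly increasing scalars.

For $f\in C_c^\infty(\mathbb R)$ write $f(r)=\int\hat f(t)e^{irt}\,dt$ and put $c_f=\int|t\hat f(t)|\,dt$. We use the standard estimates
\begin{equation}\label{fc}
\|f(x)-f(y)\|\le c_f\|x-y\|,\quad L_D(f(x))\le c_fL_D(x),\quad \|[f(D/r),a]\|\le \frac{c_f}{r}L_D(a),
\end{equation}
valid for self-adjoint $x,y$ and $r>0$, with $x$ Lipschitz in the second and $a$ Lipschitz in the third. They follow by integrating the corresponding estimates for exponentials. In particular, projections and isometries over $A$ are norm limits of Lipschitz projections and isometries.

All our lower bounds rest on the next observation.

\begin{lemma}\label{count}
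If $\xi_1,\dots,\xi_r\in\dom D$ are orthonormal and $\|D\xi_i\|\le\lambda$ for all $i$, where $\lambda>0$, then $\cN_D(2\lambda)\ge 3r/4$.
\end{lemma}

\begin{proof}
Let $p$ be the spectral projection of $D$ for $[-2\lambda,2\lambda]$. Then $\|(1-p)\xi_i\|\le1/2$, so $\Tr p\ge\sum_i\|p\xi_i\|^2\ge3r/4$.
\end{proof}

\subsection{Quantum metric spaces.}
Connes' distance on the state space $S(A)$ is
\[
d(\mu,\nu)=\sup\{|\mu(a)-\nu(a)|:a\in\Alg,\ L_D(a)\le1\}.
\]
By \emph{Rieffel's criterion} \cite[Theorem 1.8]{Ri}, $d$ induces the weak-$*$-topology if and only if $\{a\in\Alg:L_D(a)\le1\}$ has totally bounded image in $A/\C1$. Total boundedness always refers to the C$^*$-norm or its quotient norm.

\section{Extensions and absorption}\label{sec:ext}

\subsection{Background.}
Let $\mathcal L_B$ and $\K_B\cong\K\otimes B$ be the adjointable and the compact operators on the standard Hilbert $B$-module. Since \eqref{ext} is essential, we may regard $E$ as the preimage in $\mathcal L_B$ of the range of the Busby invariant $\tau:A\to\mathcal L_B/\K_B$. For maps from $A$ into $\mathcal L_B$ or $\mathcal L_B/\K_B$, we write $\theta\sim\theta'$ if they agree modulo $\K_B$ after conjugation by a unitary between the underlying modules. The extension is absorbing if $\tau\oplus\theta\sim\tau$ for every unital $*$-homomorphism $\theta:A\to\mathcal L_B$.

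Fix a faithful unital representation $\rho:A\to B(H_0)$ of infinite multiplicity. We also write $\rho$ for $\rho\otimes1$, acting on the standard module $H_0\otimes B$. We need three classical theorems.
\begin{itemize}
\item (Voiculescu \cite{V1}.) If $B=\C$, every unital essential extension is absorbing.
\item (Kasparov \cite{Kas}.) Every unital completely positive map $A\to\mathcal L_B$ has the form $W^*\theta(\cdot)W$, with $W\in\mathcal L_B$ an isometry and $\theta:A\to\mathcal L_B$ a unital $*$-homomorphism.
\item (Kasparov \cite{Kas}.) If $A$ or $B$ is nuclear, then $\theta\oplus\rho\sim\rho$ for every such $\theta$.
\end{itemize}

\subsection{A tridiagonal model.}
Let $S$ be the unilateral shift on $\ell^2=\ell^2(\N_0)$, and put
\[
J=\K(H_0)\otimes B,\qquad I=\K(\ell^2)\otimes J .
\]
The next proposition is a form of the Eilenberg swindle.

\begin{proposition}\label{model}
Let \eqref{ext} be admissible. There is a linear contraction $y:A\to J$ such that, with
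\begin{equation}\label{phi}
\phi(a)=1\otimes\rho(a)+(S-1)\otimes y(a)+\big((S-1)\otimes y(a^*)\big)^*,
\end{equation}
we have $\tau\sim\phi$. Thus we may identify $E$ with $I+\phi(A)$, in such a way that $\ker\sigma=I$ and $\sigma(\phi(a))=a$.
\end{proposition}

\begin{proof}
Assume (a). By Kasparov's two theorems there is an isometry $W$ on $H_0\otimes B$ with $\tau\sim W^*\rho(\cdot)W$. Put $R=WW^*$ and $y(a)=R\rho(a)(1-R)$. Since $\tau$ is multiplicative,
\[
y(a)y(a)^*=W\big(W^*\rho(aa^*)W-W^*\rho(a)W\,W^*\rho(a^*)W\big)W^*\in J,
\]
and so $y(a)\in J$. On $\ell^2\otimes H_0\otimes B$ consider the isometries
\[
V_1=\diag(W,1,1,\dots),\qquad V_2=1\otimes R+S\otimes(1-R).
\]
Both have range projection $1-e_{00}\otimes(1-R)$. Hence $U=V_1^*V_2$ is unitary and $V_1U=V_2$. By absorption,
\[
\tau\sim W^*\rho W\oplus\rho\oplus\rho\oplus\cdots=V_1^*(1\otimes\rho)V_1\sim V_2^*(1\otimes\rho)V_2 .
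\]
Multiplying out the last expression gives \eqref{phi}.

In case (b), the extension $\K(PH_A)+P\pi_A(A)P$ of $A$ by $\K$ satisfies (a), by Voiculescu's theorem. Apply the first part to it and tensor with $1_B$.
\end{proof}

\section{Construction of the Dirac operator}\label{sec:const}

\subsection{Scales.}
We pass between Dirac operators and quasicentral approximate units. This technique goes back to Connes \cite{Con} and Voiculescu \cite{V2}.

\begin{definition}
A \emph{scale} on a Hilbert space $H$ is a sequence $u=(u_j)_{j\ge1}$ of positive finite rank contractions such that $u_{j+1}u_j=u_j$ and $u_j\to1$ strongly. For $x\in B(H)$ we put
\[
\Lambda_u(x)=\sup_j2^j\|[u_j,x]\|,\qquad \dim u=\limsup_{j\to\infty}j^{-1}\log_2\rank u_j .
\]
\end{definition}

Fix $\psi\in C_c^\infty(-2,2)$ with $0\le\psi\le1$ and $\psi=1$ on $[-1,1]$. A self-adjoint operator $D$ with compact resolvent gives the scale $u_j=\psi(2^{-j}D)$. By \eqref{fc},
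\begin{equation}\label{Dscale}
\dim u\le s_0(D),\qquad \Lambda_u(x)\le c_\psi L_D(x).
\end{equation}
In the other direction we can afford a logarithmic loss. The construction will use this room.

\begin{lemma}\label{delta}
Let $u$ be a scale. Then
\[
\Delta_u=\sum_{j\ge1}j^{-3}2^j(1-u_j)
\]
defines a positive self-adjoint operator with compact resolvent, and $s_0(\Delta_u)\le\dim u$. Moreover
\begin{equation}\label{Lsum}
L_{\Delta_u}(x)\le\sum_{j\ge1}j^{-3}2^j\|[u_j,x]\|\le2\Lambda_u(x),
\end{equation}
and $x\in B(H)$ preserves $\dom\Delta_u$ whenever the middle sum is finite.
\end{lemma}

\begin{proof}
We have $u_ku_j=u_j$ for $k>j$. So the $u_j$ commute, and their ranges form an increasing sequence of finite dimensional invariant subspaces with dense union $H_c$. Choose an orthonormal basis of joint eigenvectors which spans $H_c$. On $H_c$ the series is a finite sum and is diagonal in this basis. We let $\Delta_u$ be its closure.

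A basis vector outside the range of $u_j$ is annihilated by $u_j$, so its eigenvalue is at least $j^{-3}2^j$. Hence $\cN_{\Delta_u}(\lambda)\le\rank u_j$ for $\lambda<j^{-3}2^j$. This gives the compact resolvent and the bound on the dimension.

For $\xi,\eta\in H_c$ we have
\[
\langle\Delta_u\eta,x\xi\rangle-\langle\eta,x\Delta_u\xi\rangle=-\sum_jj^{-3}2^j\langle\eta,[u_j,x]\xi\rangle .
\]
Since $H_c$ is a core for the self-adjoint operator $\Delta_u$, the remaining claims follow.
\end{proof}

If $w$ and $v$ are scales, then so is $w\otimes v=(w_j\otimes v_j)_j$, and $\dim(w\otimes v)\le\dim w+\dim v$. From now on $v_j=\psi(2^{-j}D_B)$.

\begin{lemma}\label{dense}
Let $w$ be a scale on $H'$. Then $\Lambda_{w\otimes v}$ is finite on a dense subspace of $\K(H')\otimes B$.
\end{lemma}

\begin{proof}
Let $k\in w_i\K(H')w_i$ and $b\in\Balg$. For $j>i$ we have $[w_j\otimes v_j,k\otimes b]=k\otimes[v_j,b]$, so $\Lambda_{w\otimes v}(k\otimes b)<\infty$ by \eqref{Dscale}. These tensors span a dense subspace.
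\end{proof}

We now take $H_0=\ell^2\otimes H_A$ and $\rho=1\otimes\pi_A$, where $\pi_A$ is the representation in the given triple on $A$.

\begin{lemma}\label{ample}
There are a scale $w$ on $H_0$ and a linear contraction $\rho_0:A\to B(H_0)$ such that $\rho(a)-\rho_0(a)$ is compact for all $a\in A$, and
\[
\dim w\le s_A,\qquad\Lambda_w(\rho_0(a))\le c_\psi L_{D_A}(a)\quad(a\in\Alg).
\]
If $A$ is quasidiagonal, we can arrange that $\dim w=0$.
\end{lemma}

\begin{proof}
In general take $\rho_0=\rho$ and $w_j=p_j\otimes\psi(2^{-j}D_A)$, where $p_j$ projects onto the first $j$ basis vectors of $\ell^2$.

Suppose $A$ is quasidiagonal. Since $\rho$ is faithful and $\rho(A)$ contains no non-zero compact operator, there are finite rank projections $0=r_0<r_1<\cdots$ which tend strongly to $1$ and satisfy $\|[r_i,\rho(a)]\|\to0$ for all $a$ \cite[Theorem 7.2.5]{BO}. After passing to a subsequence, $\sum_i\|[r_i,\rho(a)]\|<\infty$ for $a$ in a countable dense set. Put $f_i=r_i-r_{i-1}$ and $\rho_0(a)=\sum_if_i\rho(a)f_i$. Then $\rho(a)-\rho_0(a)=\sum_i[\rho(a),f_i]f_i$ is compact on the dense set, and hence on all of $A$. Let $w_j$ be the largest $r_i$ of rank at most $j$. This scale has dimension $0$ and commutes with $\rho_0(A)$.
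\end{proof}

\subsection{Smoothing along the half-line.}
Let $N$ be the number operator on $\ell^2$. On $H=\ell^2\otimes H_0\otimes H_B$ consider the scale
\begin{equation}\label{u}
u_j=\psi(2^{-j}N)\otimes z_j,\qquad\text{where }z=w\otimes v .
\end{equation}
It satisfies $\dim u\le1+\dim w+s_B$. We write $S$ also for $S\otimes1$. The next lemma is the main step.

\begin{lemma}\label{smooth}
Let $X\subseteq J$ be totally bounded. There is a map $x\mapsto x^\sharp$ from $X$ to $B(H)$, with totally bounded range, such that
\[
x^\sharp-1\otimes x\in I,\qquad L_{\Delta_u}(x^\sharp)\le1,\qquad L_{\Delta_u}(Sx^\sharp)\le1 .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{dense} there are finite sets $X_i\subseteq J$, $i\ge1$, on which $\Lambda_z$ is finite, such that each $x\in X$ lies within $1/i$ of $X_i$. Choose positive integers $n_1<n_2<\cdots$ with $\Lambda_z\le\log_2n_i$ on $X_i$. We may take $n_1$ as large as we please.

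Let $x\in X$. Put $x_n=0$ for $n<n_1$. For $n_i\le n<n_{i+1}$ choose $x_n\in X_i$ within $1/i$ of $x$. Define
\[
x^\sharp=\diag(x_0,x_1,x_2,\dots).
\]
As $x_n\to x$, we have $x^\sharp-1\otimes x\in I$. The convergence is uniform on $X$, and for each $n$ the entry $x_n$ takes only finitely many values. So the range of $x\mapsto x^\sharp$ is totally bounded. Also $\|x^\sharp\|\le C:=1+\sup_{x'\in X}\|x'\|$.

We have $\psi(2^{-j}n)=0$ for $n\ge2^{j+1}$, and $\Lambda_z(x_n)\le j+1$ for $n<2^{j+1}$. Therefore
\[
\|[u_j,x^\sharp]\|=\sup_n\psi(2^{-j}n)\|[z_j,x_n]\|\le2^{-j}(j+1).
\]
The operator $[u_j,S]=[\psi(2^{-j}N),S]\otimes z_j$ has norm at most $2^{-j}c_\psi$, and it vanishes on the summands with $n\ge2^{j+1}$. Hence
\[
\|[u_j,Sx^\sharp]\|\le\|[u_j,S]x^\sharp\|+\|[u_j,x^\sharp]\|\le2^{-j}(c_\psi C+j+1).
\]
Both $[u_j,x^\sharp]$ and $[u_j,Sx^\sharp]$ are zero when $2^{j+1}\le n_1$. By \eqref{Lsum}, the two seminorms in the statement are at most
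\[
\sum_{j:\,2^{j+1}>n_1}j^{-3}(c_\psi C+j+1).
\]
This is at most $1$ if $n_1$ is large enough.
\end{proof}

\subsection{The spectral triple on the extension.}

\begin{theorem}\label{triple}
Let \eqref{ext} be admissible, and let arbitrary spectral triples on $A$ and $B$ be given. There is a spectral triple $(C^1(E),H,\Delta)$ on $E$ with $\Delta\ge0$ and $s_0(\Delta)\le s$ which has the following properties.
\begin{enumerate}
\item $C^1(E)\cap\ker\sigma$ is dense in $\ker\sigma$.
\item Every totally bounded set $\Omega\subseteq\{a\in\Alg:L_{D_A}(a)\le1\}$ is the image under $\sigma$ of a totally bounded set $\widetilde\Omega\subseteq C^1(E)$ on which $L_\Delta\le1/2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider the first two lines of \eqref{s}. By Proposition \ref{model}, $E=I+\phi(A)$ acts faithfully and unitally on $H=\ell^2\otimes H_0\otimes H_B$. Let $u$ be the scale \eqref{u} and put $\Delta=(4c_\psi+10)^{-1}\Delta_u$. Lemmas \ref{delta} and \ref{ample} give $s_0(\Delta)\le s$. Lemma \ref{dense}, applied on $H'=\ell^2\otimes H_0$, gives (1).

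For (2) put $k(a)=(\rho(a)-\rho_0(a))\otimes1_B\in J$. Apply Lemma \ref{smooth} to the totally bounded set $X=k(\Omega)\cup y(\Omega)\cup y(\Omega^*)$, and for $a\in\Omega$ define
\[
\tilde a=1\otimes\rho_0(a)\otimes1+k(a)^\sharp+(S-1)y(a)^\sharp+\big((S-1)y(a^*)^\sharp\big)^* .
\]
Comparison with \eqref{phi} shows that $\tilde a-\phi(a)\in I$. Thus $\tilde a\in E$ and $\sigma(\tilde a)=a$. The set $\widetilde\Omega$ of these lifts is totally bounded. The first term of $\tilde a$ has $\Lambda_u\le\Lambda_w(\rho_0(a))\le c_\psi$, so $L_{\Delta_u}(\tilde a)\le2c_\psi+5$. This proves (2).

For the third line of \eqref{s} take $H=PH_A\otimes H_B$, $u_j=\psi(2^{-j}D_A)P\otimes v_j$ and $\tilde a=PaP\otimes1$. Then $\dim u\le s_A+s_B$ and
\[
[u_j,\tilde a]=P[\psi(2^{-j}D_A),a]P\otimes v_j .
\]
So $\Lambda_u(\tilde a)\le c_\psi$ on $\Omega$, and the same formula for $\Delta$ works.

In each case (2), applied to single points, shows that $\sigma(C^1(E))\supseteq\Alg$. Together with (1), this shows that $C^1(E)$ is dense in $E$.
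\end{proof}

\section{The metric condition}\label{sec:metric}

The operator $\Delta$ need not satisfy Rieffel's criterion. We correct this by adding blocks, each of which compares two states. The blocks are shifted by large constants so that the dimension is unchanged. For commutative algebras this device is due to Christensen and Ivan \cite{CI2}. In general we need an approximate intertwiner between the two states.

\begin{lemma}\label{inter}
Let $F\subseteq E$ be totally bounded and let $\eta>0$. There is a finite dimensional self-adjoint subspace $V\subseteq E$, containing $1$, with the following property. If $\xi,\zeta$ are unit vectors in a unital representation of $E$ whose vector states agree on $V$, then there is a contraction $T$ with
\[
T\xi=\zeta,\qquad T^*\zeta=\xi,\qquad\|[T,x]\|\le\eta\quad(x\in F).
\]
If $\eta\ge2\sup_{x\in F}\|x\|$, we may take $V=\C1$.
\end{lemma}

\begin{proof}
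For the last statement use the rank one partial isometry from $\xi$ to $\zeta$. In general, choose a finite self-adjoint set $G\subseteq E$ containing $1$ such that each element of $F$ lies within $\eta/4$ of $G$. Choose $n$ with $2\|g\|/n\le\eta/2$ for all $g\in G$. Let $G_r$ be the span of the products of $r$ elements of $G$, with $G_0=\C1$, and put $V=G_{2n}$.

If the two states agree on $V$, then $x\xi\mapsto x\zeta$ is a well defined isometry on $G_n\xi$. Extend it by zero to a partial isometry $U$. Let $p_r$ be the projection onto $G_r\xi$, let $p_{-1}=0$, and put
\[
h=\frac1n\sum_{r=0}^{n-1}p_r,\qquad T=Uh .
\]
Since $h\xi=\xi$, we have $T\xi=\zeta$ and $T^*\zeta=\xi$. Let $g\in G$. On $G_{n-1}\xi$ we have $gU=Ug$, and so $[T,g]=U[h,g]$. The operators
\[
(1-p_r)gp_r=(p_{r+1}-p_r)g(p_r-p_{r-1})
\]
have mutually orthogonal ranges and mutually orthogonal supports. Their sum therefore has norm at most $\|g\|$, and the same holds for $g^*$. As $[p_r,g]=p_rg(1-p_r)-(1-p_r)gp_r$, we get $\|[h,g]\|\le2\|g\|/n\le\eta/2$. Hence $\|[T,x]\|\le\eta$ on $F$.
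\end{proof}

\begin{proposition}\label{metric}
Let $(\Ealg,H,\Delta)$ be a spectral triple on a unital C$^*$-algebra $E$, with $\Delta\ge0$. Let $F\subseteq\Ealg$ be totally bounded with dense span. Then there is a spectral metric $(C^1(E),H',\Delta')$ on $E$ such that $\Delta'\ge0$, $s_0(\Delta')=s_0(\Delta)$ and
\[
L_{\Delta'}(x)\le L_\Delta(x)+\tfrac12\qquad(x\in F).
\]
\end{proposition}

\begin{proof}
We may assume that $F=F^*$. Put $r=\sup_{x\in F}\|x\|$. For $n\ge1$ let $V_n$ be the space given by Lemma \ref{inter} for $\eta=2r/n$, with $V_1=\C1$.

Being finite dimensional, $V_n$ is weak-$*$ closed in $B(H)$. So for self-adjoint $x\in E$,
\begin{equation}\label{dual}
2\dist(x,V_n)=\sup_t|\Tr(tx)|,
\end{equation}
where $t$ runs over the self-adjoint trace class operators which annihilate $V_n$ and have $\|t\|_1=2$. (An empty supremum is $0$.) The annihilator is closed and has finite codimension, so the finite rank operators in it are dense in it. We may therefore restrict $t$ to a countable set $Z_n$ of finite rank operators, independent of $x$.

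Let $t\in Z_n$. Since $\Tr t=0$, the positive and negative parts of $t$ are density matrices of finite rank. They define the vector states of unit vectors $\xi,\zeta\in H\otimes\C^m$, for some $m\ge1$, and these states agree on $V_n$. Let $T$ be given by Lemma \ref{inter} and put $Y=\frac n{4r}T$. Then $\|[Y,x]\|\le1/2$ on $F$, and
\begin{equation}\label{detect}
\Tr(tx)=\langle\xi,x\xi\rangle-\langle\zeta,x\zeta\rangle=\frac{4r}n\langle\zeta,[Y,x]\xi\rangle\qquad(x\in E).
\end{equation}

Enumerate the operators obtained in this way, for all $n$ and $t$, as $Y_k\in B(H\otimes\C^{m_k})$. Put $M_k=\|Y_k\|+\exp(m_1+\dots+m_k)$ and
\[
\Delta_k=\begin{bmatrix}\Delta\otimes1+M_k&Y_k^*\\ Y_k&\Delta\otimes1+M_k\end{bmatrix},\qquad\Delta'=\Delta\oplus\bigoplus_k\Delta_k ,
\]
with $E$ acting diagonally. We have $\Delta_k\ge\Delta\otimes1_{2m_k}+\exp(m_1+\dots+m_k)$. By the min-max principle,
\[
\cN_\Delta(\lambda)\le\cN_{\Delta'}(\lambda)\le(1+2\log\lambda)\,\cN_\Delta(\lambda)\qquad(\lambda\ge1).
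\]
So $\Delta'$ is positive, has compact resolvent, and has the same dimension as $\Delta$. For $x\in F$ we have $L_{\Delta_k}(x)\le L_\Delta(x)+1/2$ for all $k$. This gives the stated estimate and the density of the Lipschitz algebra of $\Delta'$.

Finally, let $L_{\Delta'}(x)\le1$. The lower left entry of $[\Delta_k,x]$ is $[Y_k,x]$. Applying \eqref{dual} and \eqref{detect} to the real and imaginary parts of $x$, we obtain
\[
\dist(x,V_n)\le4r/n\qquad(n\ge1).
\]
The case $n=1$ shows that these elements $x$ have bounded image in $E/\C1$. Since each $V_n$ is finite dimensional, the image is then totally bounded, and Rieffel's criterion applies.
\end{proof}

By \eqref{Dscale} and Lemma \ref{delta}, any Dirac operator can be replaced by a positive one without raising the dimension. For $F$ we can always take a null sequence with dense span. Hence $\sd(E)$ is also the infimum of the dimensions of the spectral metrics on $E$.

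\begin{theorem}\label{main}
Let \eqref{ext} be admissible, and let arbitrary spectral triples on $A$ and $B$ be given. Then $E$ carries a spectral metric of dimension at most $s$.

If the triple on $A$ is a spectral metric, then $E$ also carries a spectral metric of dimension at most $\max\{s,s_A\}$ for which $\sigma^*:S(A)\to S(E)$ is an isometry. Its Dirac operator is the direct sum of $D_A$ and a positive operator.
\end{theorem}

\begin{proof}
The first statement follows from Theorem \ref{triple} and Proposition \ref{metric}.

For the second, fix $\omega\in S(A)$. By Rieffel's criterion the set
\[
\Omega=\{a\in\Alg:L_{D_A}(a)\le1,\ \omega(a)=0\}
\]
is totally bounded. Take $\Delta$ and $\widetilde\Omega$ from Theorem \ref{triple}. Let $F$ consist of $\widetilde\Omega$, the unit, and a null sequence of Lipschitz elements of $\ker\sigma$ whose span is dense in $\ker\sigma$. Then $F$ is totally bounded and has dense span in $E$. Let $\Delta'$ be given by Proposition \ref{metric}, and put
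\[
D=D_A\oplus\Delta',\qquad\Ealg=\{x\in E:\sigma(x)\in\Alg,\ x\text{ is Lipschitz for }\Delta'\},
\]
where $E$ acts on $H_A$ through $\sigma$. The $*$-algebra $\Ealg$ contains $F$, so it is dense. We have $s_0(D)\le\max\{s,s_A\}$ and $L_D=\max\{L_{D_A}\circ\sigma,L_{\Delta'}\}$.

Since $L_D\ge L_{\Delta'}$, the triple is a spectral metric. Since $L_D\ge L_{D_A}\circ\sigma$, the map $\sigma^*$ does not increase distances. Distances in $S(A)$ can be computed using only $\Omega$, and each element of $\Omega$ has a lift in $\widetilde\Omega$ with $L_D\le1$. So $\sigma^*$ does not decrease distances either.
\end{proof}

A positive Dirac operator has trivial class in odd K-homology. The second triple therefore represents $\sigma^*[D_A]\in K^1(E)$.

\section{Examples}\label{sec:ex}

\subsection{Extensions with non-zero index.}
Let $e=e_{00}\otimes1_B\in\K\otimes B$, so that $eEe\cong B$.

\begin{proposition}\label{lower}
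If $[e]$ has finite order in $K_0(E)$, then $\sd(E)\ge\sd(B)+1$. If in addition the extension is admissible and $A$ is quasidiagonal, then $\sd(E)=\sd(B)+1$.
\end{proposition}

\begin{proof}
Let $(\Ealg,H,D)$ be a spectral triple on $E$. For some $k,m\ge1$ the projections $1_m\oplus e^{\oplus k}$ and $1_m$ are equivalent. So there is an isometry $t\in M_m(E)$ such that $1-tt^*$ is equivalent to $e^{\oplus k}$. Close projections are equivalent, so we may take $t$ Lipschitz. Approximating inside the corner defined by $1-tt^*$, we then find a Lipschitz projection $q\le1-tt^*$ equivalent to $e$.

Write $D_m=D\otimes1_m$. The off-diagonal part of $D_m$ with respect to $q$ is bounded. Hence $D_q=qD_mq$ is self-adjoint with compact resolvent on $q(H\otimes\C^m)$. It defines a spectral triple on $qM_m(E)q\cong B$, with dense subalgebra $qM_m(C^1(E))q$.

Let $\lambda\ge1$, and let $(\xi_i)$ be an orthonormal eigenbasis of the spectral subspace of $D_q$ for $[-\lambda,\lambda]$. The vectors $t^n\xi_i$ with $0\le n\le\lambda$ are orthonormal, and
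\[
\|D_mt^n\xi_i\|\le nL_D(t)+L_D(q)+\lambda\le C\lambda
\]
with $C$ independent of $\lambda$. Lemma \ref{count} gives $m\,\cN_D(2C\lambda)\ge\frac34\lambda\,\cN_{D_q}(\lambda)$. Thus $s_0(D)\ge1+s_0(D_q)\ge1+\sd(B)$. The second statement now follows from Theorem \ref{main}.
\end{proof}

For instance, let $E$ be an extension of $C(X)$ by $\K$ with non-zero index map. It is semisplit by the Choi--Effros theorem, and $[e]$ has finite order by exactness. So $E$ has a spectral metric of dimension $1$ and no spectral triple of smaller dimension. This applies to the Toeplitz algebra of the unit ball of $\C^n$, for every $n$.

\subsection{Noncommutative spheres.}
The quantum double suspension of $B$ is
\[
\Sigma^2B=\K(\ell^2)\otimes B+C^*(S)\otimes1 .
\]
It was introduced by Hong and Szyma\'nski \cite{HS}. For $0<q<1$ they identify the quantum spheres as $C(S_q^{2n+1})\cong\Sigma^{2n}C(\T)$ and $C(S_q^{2n})\cong\Sigma^{2n}\C^2$. Chakraborty and Sundar \cite{CS} suspend spectral triples at the cost of one dimension. This cost is always necessary.

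\begin{corollary}\label{spheres}
For every $B$ we have $\sd(\Sigma^2B)=\sd(B)+1$. The algebras $C(S_q^{2n})$ and $C(S_q^{2n+1})$ have spectral metrics of dimension $n$, and no spectral triples of smaller dimension.
\end{corollary}

\begin{proof}
The algebra $\Sigma^2B$ is a Toeplitz type extension of $C(\T)$ in which $[e]=[1-SS^*]=0$. So Proposition \ref{lower} applies. The algebras $C(\T)$ and $\C^2$ have triples of dimension $0$. Induction with the second line of \eqref{s} shows that the value $n$ is attained.
\end{proof}

In particular, the least dimension for $SU_q(2)$ is $1$. The triple exhibited on this algebra in \cite{HZ} has dimension $2$.

\subsection{Extensions without finitely summable triples.}
Let $\mathcal F$ be the Hilbert space with orthonormal basis $(\delta_\mu)$, indexed by the finite words in the letters $1,2$. Let $s_i\delta_\mu=\delta_{i\mu}$. The Cuntz--Toeplitz algebra $\mathcal T_2=C^*(s_1,s_2)$ is nuclear and contains $\K(\mathcal F)$.

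\begin{example}[Absorption is needed]\label{ex1}
The unitised cone over $\mathcal T_2$ is nuclear, and it is quasidiagonal by \cite{V3}. It therefore embeds unitally in some $\prod M_{n_k}/\bigoplus M_{n_k}$. Its preimage $A\subseteq\prod M_{n_k}$ is separable, nuclear and RFD, and there is a unital surjection $\theta:A\to\mathcal T_2$. Put
\[
E=\big(\K(\mathcal F)\oplus\K(H_0)\big)+(\theta\oplus\rho)(A).
\]
This is a split essential extension of $A$ by $\K\otimes\C^2$. We claim that $\sd(E)=\infty$.

Let $(\Ealg,H,D)$ be a triple on $E$, and let $J_0$ be the ideal $\K(\mathcal F)\oplus0$. On $\overline{J_0H}$ the algebra $E$ acts through its first coordinate. A Lipschitz projection close to a non-zero projection of $J_0$ lies in $J_0$. So $\overline{J_0H}$ contains a unit vector $\xi\in\dom D$.

Fix $f\in C_c^\infty(0,\infty)$ with $0\le f(r)\le r^{-1/2}$, and with equality near $1$. Choose a row $x=(x_1,x_2)$ over $\Ealg$ whose first coordinate is sufficiently close to $(s_1,s_2)$. The entries $t_1,t_2$ of $xf(x^*x)$ are Lipschitz contractions, and they act on $\overline{J_0H}$ as isometries with orthogonal ranges. The $2^n$ vectors $t_{i_1}\cdots t_{i_n}\xi$ are orthonormal, and their images under $D$ have norm $O(n)$. Lemma \ref{count} gives $s_0(D)=\infty$.
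\end{example}

In the other two examples the exponential growth has to survive absorption. We achieve this with Kazhdan projections. Their use in extension theory is due to Wassermann \cite{Was}.

Let $\Gamma=SL_3(\mathbb Z)$, with a finite symmetric generating set $G$. By property (T) \cite{BHV}, there is $\kappa\in(0,1)$ such that $|G|^{-1}\sum_{g\in G}g\in C^*(\Gamma)$ has spectrum in $[-1,1-\kappa]\cup\{1\}$. Let $\beta:C^*(\Gamma)\to E$ be a $*$-homomorphism, not necessarily unital, and let $\pi:\Gamma\to U(d)$ be a representation. We denote by $q(\beta,\pi)\in M_d(E)$ the spectral projection at $1$ of
\[
h(\beta,\pi)=|G|^{-1}\sum_{g\in G}\beta(g)\otimes\overline{\pi(g)} .
\]
In any representation of $E$ it projects onto the invariant vectors of $\beta\otimes\bar\pi$. We embed $M_d$ in $M_{d+1}$ as the upper left corner.

We need many irreducible representations of moderate size. Let $p$ be a prime and $\chi$ a non-trivial character of $\mathbb F_p^\times$. The group $\Gamma$ acts on the functions $\xi$ on $\mathbb F_p^3\setminus\{0\}$ which satisfy $\xi(tv)=\chi(t)\xi(v)$. This space has dimension $p^2+p+1$. An intertwiner from the space for $\chi$ to the space for $\chi'$ has an invariant kernel $K$ with $K(tv,t'v')=\chi'(t)\overline{\chi(t')}K(v,v')$. Since $SL_3(\mathbb F_p)$ is transitive on linearly independent pairs, $K$ vanishes on such pairs. So $K$ is determined by the constant $K(v,v)$, which is zero unless $\chi=\chi'$. These $p-2$ representations are therefore irreducible and pairwise inequivalent.

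Taking for $p$ the $k$-th prime greater than $3$, we obtain pairwise inequivalent irreducible representations
\[
\pi_{k,n}:\Gamma\to U(d_k)\qquad(k\ge1,\ 0\le n\le k).
\]
The estimates of Bertrand and Chebyshev give $d_k<d_{k+1}\le4d_k$ and $d_k=O(k^3)$. By Schur's lemma, $\pi_{l,m}\otimes\bar\pi_{k,n}$ has no non-zero invariant vector unless $(l,m)=(k,n)$. In that case the invariant vectors are the multiples of $\omega_k=d_k^{-1/2}\sum_{i\le d_k}\delta_i\otimes\delta_i$. Under the inclusion $\C^{d_k}\subseteq\C^{d_{k+1}}$,
\begin{equation}\label{overlap}
\langle\omega_{k+1},\omega_k\rangle^2=d_k/d_{k+1}\ge1/4 .
\end{equation}

Fix finitely many homomorphisms $\beta$ and a finite set $X\subseteq E$. Let $q$ and $q'$ be two of the resulting projections $q(\beta,\pi)$. A \emph{link} from $q$ to $q'$ is a row $y=(q'x_1q,\dots,q'x_rq)$, with $x_i\in X$ and $r\in\{1,2\}$, such that
\[
y^*y\ge\tfrac14\,q\otimes1_r .
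\]
We write $q\to q'$ if $r=1$. If $r=2$ we write $q\Rightarrow q'$ and call the link \emph{double}.

\begin{lemma}\label{chain}
Suppose that one of these projections, $q_*\ne0$, has the following property. For every $k$ there is a chain of at most $2k$ links, at least $k-1$ of them double, which starts at $q_*$ and ends at some $q(\beta,\pi_{k,n})$. Then $\sd(E)=\infty$.
\end{lemma}

\begin{proof}
Let $(\Ealg,H,D)$ be a triple on $E$, and let $0<\eta<\kappa/3$. Approximate the finitely many elements $\beta(g)$, $g\in G$, and $x\in X$ to within $\eta$ by elements $\tilde\beta(g),\tilde x\in\Ealg$. Let $\tilde h(\beta,\pi)$ be the real part of $|G|^{-1}\sum_g\tilde\beta(g)\otimes\overline{\pi(g)}$. It lies within $\eta$ of $h(\beta,\pi)$, and its seminorm $L_D$ is bounded independently of $\pi$.

Fix a real $f\in C_c^\infty(\mathbb R)$ which vanishes on $(-\infty,1-2\kappa/3]$ and equals $1$ on $[1-\kappa/3,2]$. Then $\tilde q=f(\tilde h(\beta,\pi))$ is a projection. By \eqref{fc}, it lies within $c_f\eta$ of $q=q(\beta,\pi)$, and $L_D(\tilde q)$ is bounded independently of $\pi$.

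For a link $y$ put $\tilde y=(\tilde q'\tilde x_i\tilde q)_i$. Then $\tilde y^*\tilde y\ge\frac14\tilde q\otimes1_r-O(\eta)$, uniformly over all links. We compress by $\tilde q\otimes1_r$ and fix $\eta$ so small that $\tilde y^*\tilde y\ge\frac18\tilde q\otimes1_r$ for all links. The non-zero spectra of the elements $\tilde y^*\tilde y$ now lie in one compact subinterval of $(0,\infty)$. Choose $f_1\in C_c^\infty(0,\infty)$ equal to $r^{-1/2}$ there. The entries $t_i$ of $\tilde yf_1(\tilde y^*\tilde y)$ satisfy
\[
t_i^*t_j=\delta_{ij}\tilde q,\qquad\tilde q't_i=t_i,\qquad L_D(t_i)\le C,
\]
with $C$ independent of the link.

Fix a unit vector in the range of $\tilde q_*$ which belongs to the domain of $D\otimes1$. Apply the $t_i$ to it along the $k$-th chain. We obtain at least $2^{k-1}$ orthonormal vectors in $H\otimes\C^{d_k}$, whose images under $D\otimes1$ have norm at most $C'k$. By Lemma \ref{count},
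\[
d_k\,\cN_D(2C'k)\ge\tfrac34\,2^{k-1}.
\]
Since $d_k=O(k^3)$, it follows that $s_0(D)=\infty$.
\end{proof}

\begin{example}[Semisplitness is needed]\label{ex2}
The seminorms $x\mapsto\|\pi_{k,n}(x)\|$ on $C^*(\Gamma)$ lie in a set which is compact and metrisable for pointwise convergence. There are $k+1$ indices $n$ for each $k$. By the pigeonhole principle we can relabel them so that
\begin{equation}\label{close}
\|\pi_{k,0}(x)\|-\|\pi_{k,1}(x)\|\longrightarrow0\qquad(x\in C^*(\Gamma)).
\end{equation}
Let $A_1$ be the image of $C^*(\Gamma)$ under $\gamma=\bigoplus_k\pi_{k,1}$. Put
\[
H_1=\bigoplus_{k\ge1}\C^{d_k}\otimes(\C^2)^{\otimes k},\qquad\alpha=\bigoplus_k\pi_{k,0}\otimes1 .
\]
For $i=1,2$ let $t_i$ be the isometry of $H_1$ which sends $\xi\otimes\zeta$ in the $k$-th summand to $\xi\otimes\zeta\otimes\delta_i$ in the next one.

By \eqref{close}, the essential norm of $\alpha(x)$ is at most $\|\gamma(x)\|$. So $\alpha$ induces a unital homomorphism from $A_1$ to the Calkin algebra of $H_1$. Let $A$ be the unital full free product of $A_1$ with eight copies of $C(\T)$. It is RFD, because unital full free products of RFD algebras are RFD \cite{EL}. Each $t_i$ is a linear combination of four unitaries. So our homomorphism extends to a homomorphism $\tau_1$ on $A$ whose range contains the classes of $t_1,t_2$, say as $\tau_1(a_1),\tau_1(a_2)$. Let $E\subseteq B(H_1\oplus H_0)$ be the extension of $A$ by $\K$ with Busby invariant $\tau_1\oplus\rho$. It is essential, and hence absorbing.

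Take $\beta=\alpha\oplus(\rho\circ\gamma)$ and $X=\{t_i\oplus\rho(a_i):i=1,2\}$. Since $q(\gamma,\pi_{k,0})=0$, the projection $q_k=q(\beta,\pi_{k,0})$ has range $\omega_k\otimes(\C^2)^{\otimes k}$, lying over the $k$-th summand of $H_1$. By \eqref{overlap},
\[
q_1\Rightarrow q_2\Rightarrow\dots\Rightarrow q_k .
\]
Lemma \ref{chain} gives $\sd(E)=\infty$.
\end{example}

\begin{example}[Nuclearity is needed]\label{ex3}
Let $H_B=\bigoplus_k\C^{d_k}$. Define a representation $\gamma$ of $\Gamma$ on $\mathcal F\otimes H_B$ as follows. On $\delta_\mu\otimes\C^{d_k}$ it is $\pi_{k,|\mu|}$ if the length $|\mu|$ is at most $k$, and it is trivial otherwise. Let $p$ be the projection onto the sum of the spaces $\delta_\mu\otimes\C^{d_k}$ with $|\mu|\le k$. Put
\[
t_i=p(s_i\otimes1),\qquad A=C^*(\gamma(\Gamma),t_1,t_2).
\]
For each $k$ the finite dimensional space $\bigoplus_{|\mu|\le k}\delta_\mu\otimes\C^{d_k}$ reduces $A$, and on the range of $1-p$ the algebra acts by a character. So $A$ is RFD.

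The operators $\gamma(g)$ and $p$ are diagonal with respect to $(\delta_\mu)$, with entries in $\prod_kM_{d_k}$. Let $B\subseteq B(H_B)$ be generated by these countably many entries and by the isometry $b$ given by the inclusions $\C^{d_k}\subseteq\C^{d_{k+1}}$. The operator $D_B=\bigoplus_kk\,1_{d_k}$ commutes with the entries, and $[D_B,b]=b$. So $\sd(B)\le4$.

By construction, $A$ acts by adjointable operators on the module $\mathcal F\otimes B$. By Thomsen's theorem \cite{Th}, there is a unital $*$-homomorphism $\theta_1:A\to\mathcal L_B$ such that $\theta_1\oplus\theta\sim\theta_1$ for every unital $*$-homomorphism $\theta:A\to\mathcal L_B$. Put $\Theta=\mathrm{id}\oplus\theta_1$ and $E=\K_B+\Theta(A)$. This extension is split and absorbing.

Let $e_\emptyset$ be the projection onto $\C\delta_\emptyset$. Take
\[
\beta_1=\Theta\circ\gamma,\qquad\beta_0=(e_\emptyset\otimes1_B)\beta_1,\qquad X=\{1,\ e_\emptyset\otimes b,\ \Theta(t_1),\ \Theta(t_2)\}.
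\]
We claim that
\[
q(\beta_0,\pi_{1,0})\to\dots\to q(\beta_0,\pi_{k,0})\to q(\beta_1,\pi_{k,0})\Rightarrow\dots\Rightarrow q(\beta_1,\pi_{k,k}).
\]
In the corner $e_\emptyset\otimes B\cong B$, the projection $q(\beta_0,\pi_{l,0})$ has range $\C\omega_l$. So \eqref{overlap} gives the first $k-1$ links. The next link holds because $q(\beta_0,\pi_{k,0})\le q(\beta_1,\pi_{k,0})$. Finally, the range of $q(\gamma,\pi_{k,n})$ is spanned by the vectors $\delta_\mu\otimes\omega_k$ with $|\mu|=n$. For $n<k$, the operators $t_1,t_2$ map it isometrically onto orthogonal subspaces of the range of $q(\gamma,\pi_{k,n+1})$. This gives the double links over $A$, and $\Theta$ carries them to $E$. Lemma \ref{chain} gives $\sd(E)=\infty$.
\end{example}

\subsection{Optimality.}

\begin{theorem}\label{sharp}
\textup{(1)} For every integer $n\ge0$ and every $B$ there is a semisplit absorbing extension \eqref{ext} with $A$ nuclear, $\sd(A)=n$ and $\sd(E)=\sd(A)+\sd(B)+1$.

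\textup{(2)} For each of the three conditions in Definition \ref{adm}\textup{(a)} there is an extension satisfying the other two, such that $A$ and $B$ carry spectral metrics of finite dimension while $E$ has no finitely summable spectral triple.
\end{theorem}

\begin{proof}
(1) Let $E=\Sigma^{2n+2}B$. By induction on $n$,
\[
E=\K\big((\ell^2)^{\otimes(n+1)}\big)\otimes B+(\Sigma^{2n+2}\C)\otimes1,
\]
and the quotient by the first summand is the nuclear algebra $A=\Sigma^{2n}C(\T)$. The extension is semisplit by the Choi--Effros theorem. Its Busby invariant $\tau$ comes from an essential extension by $\K$, so $\tau\sim\tau\oplus\rho$ by Voiculescu's theorem. It is then absorbing by Kasparov's theorem. Corollary \ref{spheres} gives $\sd(A)=n$ and $\sd(E)=n+1+\sd(B)$.

(2) Take Examples \ref{ex1}, \ref{ex2} and \ref{ex3}. In each of them $\sd(A)=0$ and $\sd(B)\le4$. The spectral metrics on $A$ and $B$ are supplied by the remark after Proposition \ref{metric}.
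\end{proof}

\section{Outlook}

We close with two matters which our results leave open.

\medskip\noindent
1. Theorem \ref{main} retains the metric of the quotient exactly. The triple on $B$, however, enters only through its scale, and our seminorm need not reproduce $L_{D_B}$ on the corner $eEe$. The operator of \cite{HZ} does retain $D_B$, under its stronger hypotheses.

\begin{question}
For which admissible extensions can both given metrics be retained, up to equivalence, by one finitely summable triple on $E$?
\end{question}

\noindent
2. Examples \ref{ex1} and \ref{ex3} exploit representations of $A$ which are far from commutative.

\begin{question}
If $A$ is commutative, does $\sd(E)\le\sd(B)+1$ hold without the absorption hypothesis?
\end{question}

\end{document}
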